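\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BV}{{\rm BV}}
\newcommand{\dBV}{\dot{\rm BV}}
\newcommand{\Mod}{{\rm Mod}_1}
\newcommand{\AM}{{\rm AM}}
\newcommand{\Ginf}{\Gamma^{+\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[A sharp condition for limits at infinity]{A sharp Sobolev condition for the existence of limits at infinity of bounded variation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

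\begin{abstract}
Lahti and Nguyen proved that on a complete doubling space with a $1$-Poincar\'e inequality, the pointwise representatives of a function of bounded variation converge along $1$-a.e.\ infinite curve. We replace all three hypotheses by one Sobolev inequality on small balls, with a gain $\Psi$ that only has to satisfy
\[
\int^{+\infty}\frac{dt}{\Psi(t)}<+\infty,
\]
and we strengthen the conclusion to an oscillation bound on every curve of length at least a prescribed $\delta>0$. For regular $\Psi$ the integral condition is also necessary. Whenever it fails, we construct a proper geodesic space which supports this Sobolev inequality and a $1$-Poincar\'e inequality, and whose infinite curves have positive modulus, together with a bounded Sobolev function whose Lebesgue representative has no limit along any infinite curve. This answers an open problem of Lahti and Nguyen in the negative.
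\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Existence of limits at infinity}\

We start from a theorem of Lahti and Nguyen. Let $(X,d,\mu)$ be a complete unbounded metric measure space such that $\mu$ is doubling and supports a $1$-Poincar\'e inequality, and let $f\in\dBV(X)$. By \cite[Theorem 1.3 and Remark 1.5]{LN24}, for $1$-a.e.\ infinite curve $\gamma$ there is $c_\gamma\in\R$ with
\begin{equation}\label{limits}
\lim_{t\to+\infty}f^\vee(\gamma(t))=\lim_{t\to+\infty}f^\wedge(\gamma(t))=\lim_{t\to+\infty}f^*(\gamma(t))=c_\gamma .
\end{equation}
Here $\dBV(X)$ consists of the locally integrable functions of finite total variation, $f^\vee$ and $f^\wedge$ are the approximate upper and lower limits, and $f^*$ is the Lebesgue representative. The definitions are in Section \ref{prelim}. The corresponding problem for Sobolev functions was studied by Koskela and Nguyen \cite{KN23}.

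Examples in \cite{LN24} show that for $f^\vee$ and $f^\wedge$, neither doubling nor the Poincar\'e inequality can simply be deleted. This leaves the following question, whose second part is \cite[Open problem 1.6]{LN24}.

\begin{question}\label{question}
Which property of $X$ is responsible for \eqref{limits}? Is a $1$-Poincar\'e inequality alone enough for $f^*$ to have a limit along $1$-a.e.\ infinite curve?
\end{question}

We answer it in terms of a Sobolev inequality of Faber--Krahn type. Let $\Psi:[0,+\infty)\to[0,+\infty)$ be nondecreasing. A ball $B=B(x,r)$ satisfies the \emph{$\Psi$-Sobolev inequality} with constant $C_S$ if
\begin{equation}\label{S}
\Psi\Bigl(\log\frac{\mu(B)}{\mu(\{u>0\})}\Bigr)\int_Xu\,d\mu\le C_S\,r\int_Xg_u\,d\mu
\end{equation}
for all bounded locally Lipschitz $u\ge0$, $u\not\equiv0$, that vanish outside $B$. We say that $X$ supports a \emph{local} $\Psi$-Sobolev inequality if there is one constant $C_S$ with the following property: each $z\in X$ has a radius $r_z>0$ such that \eqref{S} holds whenever $d(x,z)+r\le r_z$. No lower bound on $r_z$ is required. The inequality is \emph{global} if it holds on all balls with one constant.

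\begin{theorem}\label{thm-limits}
Let $(X,d,\mu)$ be an unbounded metric measure space supporting a local $\Psi$-Sobolev inequality, where
\begin{equation}\label{Dini}
\int^{+\infty}\frac{dt}{\Psi(t)}<+\infty .
\end{equation}
Let $f\in\dBV(X)$. Then for $1$-a.e.\ infinite curve $\gamma$ there is $c_\gamma\in\R$ such that \eqref{limits} holds.
\end{theorem}

Doubling and a $1$-Poincar\'e inequality imply the global inequality with $\Psi(t)=e^{\alpha t}-1$ for some $\alpha>0$, see Section \ref{sec-PI}. Hence Theorem \ref{thm-limits} contains the theorem of Lahti and Nguyen. It needs no completeness, no Poincar\'e inequality even locally, and no condition on large balls; see Examples \ref{ex-manifold} and \ref{ex-sheets}. Its hypothesis does force doubling on sufficiently small balls (Lemma \ref{lem-doubling}). By Example \ref{ex-comb}, $C_S$ cannot be allowed to depend on $z$.

We deduce Theorem \ref{thm-limits} from a quantitative statement: on curves that are not too short, a function of bounded variation has an integrable upper gradient. The oscillation $\osc_\gamma f$, defined in Section \ref{sec-rep}, bounds the difference between any two values taken on $\gamma$ by $f^\vee$, $f^\wedge$ and $f^*$.

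\begin{theorem}\label{thm-osc}
Under the assumptions of Theorem \ref{thm-limits}, for all $\delta,\eps>0$ there is a Borel function $\rho:X\to[0,+\infty]$ such that
\[
\int_X\rho\,d\mu\le C\|Df\|(X)+\eps\qquad\text{and}\qquad \osc_\gamma f\le\int_\gamma\rho\,ds
\]
for every curve $\gamma$ of length at least $\delta$. The constant $C$ depends only on $C_S$ and $\Psi$. In particular, for all $t>0$,
\begin{equation}\label{weak}
\Mod(\{\gamma\in\Ginf:\osc_\gamma f>t\})\le \frac Ct\,\|Df\|(X).
\end{equation}
\end{theorem}

The function $\chi_{(0,+\infty)}$ on $\R$ shows that one cannot take $\delta=0$. The proof also reduces the uniqueness of the limit, which \cite[Corollary 1.4]{LN24} obtains from an annular chain condition, to the Sobolev case.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm-limits}, for every $\eps>0$ there is a locally Lipschitz function $u$ such that $\int_Xg_u\,d\mu\le\|Df\|(X)+\eps$ and $\lim_{t\to+\infty}u(\gamma(t))=c_\gamma$ for $1$-a.e.\ $\gamma\in\Ginf$. Thus, if each locally Lipschitz function in $\dot N^{1,1}(X)$ has one and the same limit along $1$-a.e.\ infinite curve, then so does each function in $\dBV(X)$.

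If $f\in\BV(X)$, then $c_\gamma=0$ for $1$-a.e.\ $\gamma\in\Ginf$.
\end{corollary}

The proof in \cite{LN24} rests on the structure of the jump set and on quasi-semicontinuity. We use instead a boxing inequality. Such inequalities go back to Gustin \cite{Gu60}, and were proved under doubling and a $1$-Poincar\'e inequality in \cite{KKST08}. The passage from a Sobolev inequality to doubling is a known iteration, see \cite{KMR15,AH20} for power gains and \cite{Ko21,MO23} for weaker ones.

\subsection{Sharpness and the role of the Poincar\'e inequality}\

Call $\Psi$ \emph{regular} if it is convex and strictly increasing, $\Psi(0)=0$, and there is $K$ such that $\Psi(2t)\le K\Psi(t)$ for all $t\ge1$.

\begin{theorem}\label{thm-counter}
Let $\Psi$ be regular and suppose that \eqref{Dini} fails. Then there are a proper geodesic space $(X,d,\mu)$ and a function $f:X\to[-1,1]$ with the following properties.
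\begin{enumerate}
\item $X$ supports a $1$-Poincar\'e inequality with scaling factor $\lambda=1$ and a global $\Psi$-Sobolev inequality.
\item $\Mod(\Ginf)\ge\AM(\Ginf)\ge1$.
\item $f\in\BV(X)$, $f\in N^{1,p}(X)$ for all $1\le p<+\infty$, and $f^*=f$ a.e.
\item For every infinite curve $\gamma$, none of $f^*(\gamma(t))$, $f^\vee(\gamma(t))$, $f^\wedge(\gamma(t))$ has a limit as $t\to+\infty$.
\end{enumerate}
\end{theorem}

So the second part of Question \ref{question} has a negative answer, even for Sobolev functions and even if only one good curve is requested. Together, the two theorems locate the threshold.

\begin{theorem}\label{thm-iff}
For a regular $\Psi$, the following are equivalent.
\begin{enumerate}
\item Condition \eqref{Dini} holds.
\item On every unbounded space with a local $\Psi$-Sobolev inequality, every $f\in\dBV(X)$ satisfies \eqref{limits} for $1$-a.e.\ $\gamma\in\Ginf$.
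\item On every proper geodesic space with $\AM(\Ginf)>0$, a $1$-Poincar\'e inequality and a global $\Psi$-Sobolev inequality, every $f\in\BV(X)$ admits an infinite curve along which $f^*$ has a limit.
\end{enumerate}
\end{theorem}

For instance, $\Psi(t)=t\log^\alpha(e+t)$ with $\alpha\ge0$ is sufficient exactly when $\alpha>1$.

The space in Theorem \ref{thm-counter} is the product of $\R$ with a Hilbert cube in $\ell^1$. The function exploits a failure of the density theorem of the kind that Preiss \cite{Pr81} discovered for Gaussian measures. Poincar\'e inequalities on other infinite products, with supremum metrics, are proved by Mart\'in \cite{Ma26}. We do not know whether a $1$-Poincar\'e inequality on a geometrically doubling space forces $f^*$ to have a limit along $\AM$-a.e.\ infinite curve. For $1$-a.e.\ curve it does not, by Example \ref{ex-comb}.

\section{Preliminaries}\label{prelim}

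Throughout, $\mu$ is a Borel regular outer measure on $(X,d)$ that is positive and finite on balls, so that $X$ is separable. Balls are open and come with a center and a radius, and $\tau B(x,r):=B(x,\tau r)$. We write $u_B=\fint_Bu\,d\mu$ for the mean value and $a_+=\max\{a,0\}$. Local integrability and local convergence refer to some neighborhood of each point. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $C_S$ and $\Psi$; in Section \ref{sec-counter}, only on $\Psi$.

\subsection{Curves and modulus}
Curves are nonconstant, locally rectifiable and parameterized by arc length. An \emph{infinite curve} is a curve $\gamma:[0,+\infty)\to X$ with unbounded image, and $\Ginf$ is the family of all of them. For a family $\Gamma$ of curves,
\[
\Mod(\Gamma):=\inf\int_X\rho\,d\mu,\qquad \AM(\Gamma):=\inf\,\liminf_{i\to+\infty}\int_X\rho_i\,d\mu .
\]
The first infimum is over Borel $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. The second is over sequences of Borel $\rho_i\ge0$ with $\liminf_i\int_\gamma\rho_i\,ds\ge1$ for all $\gamma\in\Gamma$. Clearly $\AM\le\Mod$. The phrase ``$1$-a.e.\ curve'' allows an exceptional family $\Gamma$ with $\Mod(\Gamma)=0$. Recall that $\Mod(\Gamma)=0$ if and only if some Borel $0\le\rho\in L^1(X)$ has $\int_\gamma\rho\,ds=+\infty$ for all $\gamma\in\Gamma$.

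\subsection{Upper gradients and Newtonian spaces}
A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every compact curve $\gamma$ with end points $x,y$. It is a \emph{$1$-weak upper gradient} if this holds for $1$-a.e.\ such curve. The class $\dot N^{1,p}(X)$ consists of the locally integrable functions with an upper gradient in $L^p(X)$, and $N^{1,p}(X)=\dot N^{1,p}(X)\cap L^p(X)$.

We use the following facts from \cite[Chapters 1 and 2]{BB11}. A locally Lipschitz function $u$ has a minimal $1$-weak upper gradient $g_u$, and $\int_Xg_u\,d\mu$ is the infimum of $\int_Xg\,d\mu$ over the upper gradients $g$ of $u$. Almost everywhere we have $g_u\le\Lip(u)$, $g_{u+v}\le g_u+g_v$ and $g_{uv}\le|u|g_v+|v|g_u$. Moreover $g_u=g_v$ a.e.\ on $\{u=v\}$.

\subsection{Doubling, Poincar\'e and Sobolev inequalities}\label{sec-PI}
The measure is \emph{doubling} if $\mu(2B)\le C\mu(B)$ for all balls $B$. As in \cite{LN24}, $X$ supports a \emph{$1$-Poincar\'e inequality} if there are $C>0$ and a scaling factor $\lambda\ge1$ such that
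\[
\fint_B|u-u_B|\,d\mu\le Cr\fint_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $u$ integrable on balls and all upper gradients $g$ of $u$.

If both conditions hold, then by \cite[Theorem 5.1]{HK00} there is $q>1$ such that $(\fint_B|u-u_B|^q\,d\mu)^{1/q}\le C'r\fint_{5\lambda B}g\,d\mu$. Let $u$ be as in \eqref{S}, write $\mu(\{u>0\})=e^{-t}\mu(B)$, and put $\alpha=1-1/q$. H\"older's inequality gives
\[
e^{\alpha t}u_B\le\Bigl(\fint_Bu^q\,d\mu\Bigr)^{1/q}\le u_B+\frac{C'r}{\mu(B)}\int_Xg_u\,d\mu .
\]
This is \eqref{S} with $\Psi(t)=e^{\alpha t}-1$.

\subsection{Bounded variation functions}
For $f\in L^1_{\rm loc}(X)$ put
\[
\|Df\|(X):=\inf\Bigl\{\liminf_{i\to+\infty}\int_Xg_{f_i}\,d\mu:\ f_i\text{ locally Lipschitz},\ f_i\to f\text{ in }L^1_{\rm loc}(X)\Bigr\}.
\]
We write $f\in\dBV(X)$ if this is finite, and $\BV(X)=\dBV(X)\cap L^1(X)$. The use of locally Lipschitz functions follows Miranda \cite{Mi03}. In \cite{LN24} the $f_i$ are taken from $N^{1,1}_{\rm loc}(X)$. On complete doubling spaces with a $1$-Poincar\'e inequality this gives the same quantity, since locally Lipschitz functions are then dense \cite[Theorem 5.47]{BB11}. See \cite{APS26} for the equivalence of the various definitions on locally complete spaces.

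The next lemma is the usual Meyers--Serrin argument.

\begin{lemma}\label{lem-approx}
Let $f\in\dBV(X)$, let $R:X\to(0,+\infty)$ be continuous, and let $\eps>0$. There is a locally Lipschitz function $u$ with
\[
\int_X\frac{|u-f|}R\,d\mu\le\eps\qquad\text{and}\qquad\int_Xg_u\,d\mu\le\|Df\|(X)+\eps .
\]
\end{lemma}
\begin{proof}
Take locally Lipschitz $f_i\to f$ in $L^1_{\rm loc}(X)$ with $\int_Xg_{f_i}\,d\mu\le\|Df\|(X)+\eps/2$. Cover $X$ by balls $B_1,B_2,\dots$ such that $f_i\to f$ in $L^1(2B_j)$ and $1/R$ is bounded on $2B_j$. Let $\eta_j:X\to[0,1]$ be Lipschitz, equal to $1$ on $B_j$ and to $0$ outside $2B_j$. The functions $\varphi_j=\eta_j\prod_{l<j}(1-\eta_l)$ form a locally finite Lipschitz partition of unity.

After passing to a subsequence, $c_j=\lim_i\int_X\varphi_jg_{f_i}\,d\mu$ exists for every $j$, and $\sum_jc_j\le\|Df\|(X)+\eps/2$. Choose $i_j$ so that
\[
\int_X\varphi_jg_{f_{i_j}}\,d\mu\le c_j+2^{-j-2}\eps,\qquad
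\int_X\Bigl(g_{\varphi_j}+\frac{\varphi_j}R\Bigr)|f_{i_j}-f|\,d\mu\le2^{-j-2}\eps,
\]
and let $u=\sum_j\varphi_jf_{i_j}$. The first estimate follows. Since $u-q=\sum_j\varphi_j(f_{i_j}-q)$ for every constant $q$, at almost every $x$ we have
\[
g_u\le\sum_j\varphi_jg_{f_{i_j}}+\sum_jg_{\varphi_j}|f_{i_j}-q|\qquad\text{for all rational }q .
\]
Letting $q\to f(x)$ and integrating gives the second estimate.
\end{proof}

\subsection{Pointwise representatives}\label{sec-rep}
Let $f\in L^1_{\rm loc}(X)$. With $\inf\emptyset=+\infty$, set
\begin{align*}
f^*(x)&:=\limsup_{r\to0}f_{B(x,r)},\\
f^\vee(x)&:=\inf\Bigl\{t\in\R:\lim_{r\to0}\frac{\mu(B(x,r)\cap\{f>t\})}{\mu(B(x,r))}=0\Bigr\},& f^\wedge&:=-(-f)^\vee,\\
f^\uparrow(x)&:=\inf\Bigl\{t\in\R:\lim_{r\to0}\fint_{B(x,r)}(f-t)_+\,d\mu=0\Bigr\},& f^\downarrow&:=-(-f)^\uparrow .
\end{align*}
The definitions and Chebyshev's inequality give, at every point,
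\begin{equation}\label{order}
f^\downarrow\le f^\wedge\le f^\vee\le f^\uparrow\qquad\text{and}\qquad f^\downarrow\le f^*\le f^\uparrow .
\end{equation}
We put $\osc_\gamma f:=\sup_\gamma f^\uparrow-\inf_\gamma f^\downarrow$ if $f^\uparrow$ and $f^\downarrow$ are finite at every point of the curve $\gamma$, and $\osc_\gamma f:=+\infty$ otherwise.

\section{Proof of Theorem \ref{thm-osc}}\label{sec-osc}

In this section $X$ supports a local $\Psi$-Sobolev inequality, \eqref{Dini} holds, and $\delta>0$ is fixed. Define
\[
R(x):=\tfrac12\sup_{z\in X}\bigl(\min\{r_z,\delta\}-d(x,z)\bigr).
\]
Then $R$ is $1$-Lipschitz, $0<R\le\delta$, and \eqref{S} holds on $B(x,r)$ whenever $r\le R(x)$. We call $B=B(x,r)$ \emph{small} if $3r\le R(x)$. For any ball $B$ of radius $r$ we write $h(B):=\mu(B)/r$.

\begin{lemma}\label{lem-doubling}
There is $C_d\ge1$, depending only on $C_S$ and $\Psi$, such that $\mu(B(x,r))\le C_d\,\mu(B(x,r/2))$ whenever $r\le R(x)$.
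\end{lemma}
\begin{proof}
By \eqref{Dini} there is an integer $J\ge1$ with $eC_S\sum_{j\ge J}1/\Psi(j)\le1/4$. Put $V(s)=\mu(B(x,s))$, $s_J=r/2$ and $s_{j+1}=s_j-eC_Sr/\Psi(j)$. Then $s_j\ge r/4$ for all $j\ge J$.

Suppose that $V(s_j)\le e^{-j}V(r)$. Apply \eqref{S} on $B(x,r)$ to $u=\min\{1,(s_j-d(x,\cdot))_+/(s_j-s_{j+1})\}$. We get
\[
\Psi(j)V(s_{j+1})\le\frac{C_Sr\,V(s_j)}{s_j-s_{j+1}}=\frac{\Psi(j)V(s_j)}e ,
\]
so $V(s_{j+1})\le e^{-j-1}V(r)$. By induction, $V(r/2)\le e^{-J}V(r)$ would imply $V(r/4)=0$. Hence the claim holds with $C_d=e^J$.
\end{proof}

From now on, \eqref{Dini} is used only through this lemma and the fact that $\Psi$ is unbounded. Since $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<+\infty$ for all $x$, the Lebesgue differentiation theorem holds on $X$, see \cite[Section 3.4]{HKST15}. We next prove the boxing inequality.

\begin{lemma}\label{lem-boxing}
Let $E$ be measurable and let $w_k$ be locally Lipschitz functions with $w_k\to\chi_E$ in $L^1(X)$. Then almost all of $E$ can be covered by countably many small balls $B_i$ with
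\[
\sum_ih(B_i)\lesssim\liminf_{k\to+\infty}\int_Xg_{w_k}\,d\mu+\int_E\frac{d\mu}R .
\]
\end{lemma}
\begin{proof}
Fix $\theta\in(0,1/2)$ with $\Psi(\log\frac1{2\theta})\ge8C_SC_d$. Let $x$ be a density point of $E$. Let $r$ be the largest number of the form $2^{-j}R(x)/30$, $j=0,1,\dots$, for which $B_x:=B(x,r)$ satisfies $\mu(E\cap B_x)>\theta\mu(B_x)$. We claim that
\begin{equation}\label{oneball}
\theta\,h(B_x)\le\liminf_{k\to+\infty}\int_{2B_x}g_{w_k}\,d\mu+31\int_{E\cap B_x}\frac{d\mu}R .
\end{equation}

If $j=0$, then $R\le31r$ on $B_x$, and \eqref{oneball} follows. If $j\ge1$, then $\mu(E\cap2B_x)\le\theta\mu(2B_x)$. Put
\[
\eta=\min\{1,(2-d(x,\cdot)/r)_+\},\qquad u_k=\min\{\eta,(2w_k-1)_+\}.
\]
Then $\{u_k>0\}=2B_x\cap\{w_k>1/2\}$ and $u_k\to\eta\chi_E$ in $L^1(X)$. So for large $k$ we have $\mu(\{u_k>0\})\le2\theta\mu(2B_x)$ and $\int_Xu_k\,d\mu>\theta\mu(B_x)$. Also
\[
g_{u_k}\le2g_{w_k}\chi_{2B_x}+r^{-1}\chi_{\{u_k>0\}}\quad\text{a.e.}
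\]
Now \eqref{S} on $2B_x$ and Lemma \ref{lem-doubling} give, for large $k$,
\[
8C_SC_d\,\theta\mu(B_x)\le4C_Sr\int_{2B_x}g_{w_k}\,d\mu+4C_SC_d\,\theta\mu(B_x).
\]
Absorbing the last term proves \eqref{oneball}.

By the $5r$-covering lemma there are countably many density points $x_i$ such that the balls $2B_{x_i}$ are disjoint and the balls $B_i:=10B_{x_i}$ cover all density points of $E$. Each $B_i$ is small, and $h(B_i)\le C_d^4h(B_{x_i})$. Sum \eqref{oneball} over $i$ and use Fatou's lemma.
\end{proof}

The following lemma turns this into a bound that is valid at every point.

\begin{lemma}\label{lem-majorant}
Let $v_k\ge0$ be locally Lipschitz and integrable, let $v_k\to v$ in $L^1(X)$, and suppose that
\[
\Lambda:=\liminf_{k\to+\infty}\int_Xg_{v_k}\,d\mu+\int_X\frac vR\,d\mu<+\infty .
\]
For every $\eps>0$ there are countably many small balls $B_i$ and numbers $a_i>0$ such that
\[
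\sum_ia_ih(B_i)\lesssim\Lambda+\eps\qquad\text{and}\qquad v^\uparrow(x)\le\sum_ia_i\chi_{2B_i}(x)\quad\text{for all }x\in X .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a bound almost everywhere.} We use the coarea argument of \cite{Mi03}. Pass to a subsequence for which the integrals $\int_Xg_{v_k}\,d\mu$ are finite and converge to their lower limit, and $\sum_k\|v_k-v\|_{L^1}<+\infty$. Put $E_t=\{v>t\}$. Since
\[
\|v_k-v\|_{L^1}=\int_0^{+\infty}\|\chi_{\{v_k>t\}}-\chi_{E_t}\|_{L^1}\,dt,
\]
we have $\chi_{\{v_k>t\}}\to\chi_{E_t}$ in $L^1(X)$ for a.e.\ $t>0$. Call $t$ good if this holds and all the nondecreasing functions $m_k(t)=\int_{\{v_k\le t\}}g_{v_k}\,d\mu$ are differentiable at $t$.

Let $t$ be good. The function $w=\min\{1,(v_k-t)_+/s\}$ satisfies $\int_Xg_w\,d\mu\le(m_k(t+s)-m_k(t))/s$, and it tends to $\chi_{\{v_k>t\}}$ in $L^1(X)$ as $s\to0$. Taking $s=s_k$ small enough, we obtain $w_k\to\chi_{E_t}$ in $L^1(X)$ with $\int_Xg_{w_k}\,d\mu\le m_k'(t)+1/k$. By Lemma \ref{lem-boxing}, almost all of $E_t$ is covered by small balls $B$ with
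\[
\sum h(B)\lesssim F(t):=\liminf_{k\to+\infty}m_k'(t)+\int_{E_t}\frac{d\mu}R .
\]
By Fatou's lemma and Fubini's theorem, $\int_0^{+\infty}F\,dt\le\Lambda$.

For $j\in\Z$ choose a good $t_j\in(2^j,2^{j+1})$ with $2^jF(t_j)\le\int_{2^j}^{2^{j+1}}F\,dt$. Then $v\le\sum_j2^{j+2}\chi_{E_{t_j}}$. Give the coefficient $2^{j+2}$ to each ball in the cover of $E_{t_j}$, and enumerate all these balls as $B_i=B(x_i,r_i)$, with coefficients $a_i$. We obtain
\begin{equation}\label{ae}
v\le\sum_ia_i\chi_{B_i}\quad\text{a.e.},\qquad\sum_ia_ih(B_i)\lesssim\Lambda .
\end{equation}

\emph{Step 2: a bound everywhere.} Let $W_0=\sum_ia_i\chi_{2B_i}$. For $x\in X$ and $s>0$, let $I(x,s)$ be the set of $i$ such that $r_i<s$ and $B_i$ meets $B(x,s)$. If $B_i$ meets $B(x,s)$ and $r_i\ge s$, then $x\in2B_i$. Hence, when $W_0(x)<+\infty$, \eqref{ae} gives
\begin{align*}
\fint_{B(x,s)}(v-W_0(x))_+\,d\mu&\le\sum_{i\in I(x,s)}\frac{a_i\mu(B_i)}{\mu(B(x,s))}\\
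&\le\sum_{i\in I(x,s)}\frac{a_ih(B_i)}{h(B(x,s))}=:\Theta(x,s).
\end{align*}
Thus $v^\uparrow\le W_0$ outside the union of the increasing sets
\[
A_n=\Bigl\{x:\limsup_{s\to0}\Theta(x,s)>1/n\Bigr\},\qquad n\ge1 .
\]

Fix $n$ and $\tau>0$. For each $x\in A_n$ choose $s_x<\min\{\tau,R(x)/30\}$ with $\Theta(x,s_x)>1/n$. Among the balls $B(x,2s_x)$, select disjoint ones $B(y_l,2s_l)$ such that the small balls $B(y_l,10s_l)$ cover $A_n$. If $i\in I(y_l,s_l)$, then $x_i\in B(y_l,2s_l)$. So the sets $I(y_l,s_l)$ are disjoint, and
\[
\sum_lh(B(y_l,10s_l))\le C_d^4\sum_lh(B(y_l,s_l))\le C_d^4\,n\sum_{i:\,r_i<\tau}a_ih(B_i).
\]
By \eqref{ae}, the right side is at most $2^{-n}\eps$ when $\tau$ is small enough. For each $n$, add such a cover of $A_n$ to the list $(B_i)$, with coefficients $1$. This increases $\sum_ia_ih(B_i)$ by at most $\eps$, and makes $\sum_ia_i\chi_{2B_i}$ infinite on $\bigcup_nA_n$.
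\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-osc}]
Let $0<\eps'\le\eps$. Let $u_k$ be given by Lemma \ref{lem-approx} with $\eps'/k$ in place of $\eps$, and put $u=u_1$. As $R\le\delta$, the functions $v_k=|u_k-u|$ and $v=|f-u|$ are integrable and $v_k\to v$ in $L^1(X)$. They satisfy $\Lambda\le2\|Df\|(X)+2\eps'$. Let $B_i=B(x_i,r_i)$ and $a_i$ be given by Lemma \ref{lem-majorant} with $\eps'$ in place of $\eps$, and set
\[
W=\sum_ia_i\chi_{2B_i},\qquad\rho_0=\sum_i\frac{a_i}{r_i}\chi_{3B_i}.
\]
The balls are small, so Lemma \ref{lem-doubling} gives
\[
\int_X\rho_0\,d\mu\le C_d^2\sum_ia_ih(B_i)\lesssim\|Df\|(X)+\eps'.
\]
For all $x$ and $t$ we have $(\pm(f-u(x))-t)_+\le(v-t)_++|u-u(x)|$. Since $u$ is continuous and $v^\uparrow\le W$, it follows that
\begin{equation}\label{sandwich}
u-W\le f^\downarrow\le f^\uparrow\le u+W\quad\text{everywhere}.
\end{equation}

Let $\gamma$ have length at least $\delta$, and let $x\in2B_i$ be a point of $\gamma$. Either $\gamma$ leaves $3B_i$, or it lies in $3B_i$ and has length at least $\delta\ge r_i$. In both cases $\int_\gamma\chi_{3B_i}\,ds\ge r_i$. Therefore
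\begin{equation}\label{Wcurve}
\sup_\gamma W\le\int_\gamma\rho_0\,ds .
\end{equation}
Take an upper gradient $g$ of $u$ with $\int_Xg\,d\mu\le\|Df\|(X)+2\eps'$, and put $\rho=g+2\rho_0$. By \eqref{sandwich} and \eqref{Wcurve}, $\osc_\gamma f\le\int_\gamma\rho\,ds$. The bound on $\int_X\rho\,d\mu$ holds once $\eps'$ is small enough.

Finally, $\rho/t$ is admissible for the family in \eqref{weak}, and $\eps$ is arbitrary.
\end{proof}

\section{Proofs of Theorem \ref{thm-limits} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-limits}]
Take $\rho$ from Theorem \ref{thm-osc} with $\delta=\eps=1$. Since $\rho\in L^1(X)$, we have $\int_\gamma\rho\,ds<+\infty$ for $1$-a.e.\ $\gamma\in\Ginf$. For such $\gamma$, the intervals
\[
\Bigl[\inf_{s\ge t}f^\downarrow(\gamma(s)),\ \sup_{s\ge t}f^\uparrow(\gamma(s))\Bigr],\qquad t\ge0,
\]
are compact and nested, and have length at most $\int_t^{+\infty}\rho(\gamma(s))\,ds$. They shrink to a point $c_\gamma\in\R$, and \eqref{order} gives \eqref{limits}.
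\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u$, $W$ and $\rho_0$ be as in the proof of Theorem \ref{thm-osc}. Then $\int_Xg_u\,d\mu\le\|Df\|(X)+\eps$. For $1$-a.e.\ $\gamma\in\Ginf$ we have $\int_\gamma\rho_0\,ds<+\infty$, and so $W(\gamma(t))\to0$ by \eqref{Wcurve} applied to the tails of $\gamma$. By \eqref{sandwich}, $u(\gamma(t))\to c_\gamma$.

If $f\in L^1(X)$, then $u\in L^1(X)$. Hence $\int_\gamma|u|\,ds<+\infty$ for $1$-a.e.\ $\gamma\in\Ginf$, which forces $c_\gamma=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm-counter} and \ref{thm-iff}}\label{sec-counter}

\subsection{The space}\

Let $\Psi$ be regular and suppose that \eqref{Dini} fails. Multiplying $\Psi$ by a constant, we assume that $\Psi(1)=2$. By convexity $\Psi(t)/t$ is nondecreasing, so $\Psi(n)\ge2n$ for $n\ge1$. With $b=1+\log_2K\ge2$ we have
\begin{equation}\label{Psi}
\Psi(t)\le K(t/s)^{b-1}\Psi(s)\qquad\text{for }1\le s\le t .
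\end{equation}
Define
\[
\Sigma_1=1,\qquad\sigma_n=\frac{\Sigma_n}{\Psi(n)},\qquad\Sigma_{n+1}=\Sigma_n-\sigma_n .
\]
Because $\sum_n1/\Psi(n)=+\infty$, we have $\Sigma_n=\prod_{j<n}(1-1/\Psi(j))\to0$, and so $\Sigma_n=\sum_{j\ge n}\sigma_j$. The sequence $n\sigma_n$ is nonincreasing and starts from $\sigma_1=1/2$. Also $\Sigma_{n+1}/\Sigma_n\ge1-\frac1{2n}\ge\frac n{n+1}$. Together with \eqref{Psi}, this gives
\begin{equation}\label{sigma}
\Sigma_n\le\frac mn\,\Sigma_m\quad\text{and}\quad\frac mn\,\sigma_m\le\sigma_n\le K\Bigl(\frac mn\Bigr)^b\sigma_m\qquad\text{for }1\le n\le m .
\end{equation}

Let $Y=\prod_{n\ge1}[0,\sigma_n]$, and let $\nu$ be the product of the normalized Lebesgue measures on the factors. Set
\[
X=\R\times Y,\qquad d(x,y)=\sum_{n\ge0}|x_n-y_n|,\qquad\mu=\mathcal L^1\otimes\nu ,
\]
where $x_0$ is the coordinate in $\R$. We also write $d$ for the $\ell^1$-distance on $Y$. This metric induces the product topology, $Y$ is compact, and $X$ is a convex subset of $\ell^1$. Thus $X$ is proper and geodesic, and $0<\mu(B(x,r))\le2r$ for all balls.

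If $(\rho_i)$ is admissible for $\AM(\Ginf)$, then $\liminf_i\int_0^{+\infty}\rho_i(t,y)\,dt\ge1$ for all $y\in Y$. Fatou's lemma gives
\begin{equation}\label{AMpos}
\AM(\Ginf)\ge1 .
\end{equation}

\subsection{The Poincar\'e and Sobolev inequalities}\

We reduce both inequalities to finite dimensions. Let $Y_m=\prod_{n\ge m}[0,\sigma_n]$, and let $U=\Omega\times Y_m\subset X$, where $\Omega\subset\R^m$ is bounded and convex with nonempty interior. Let $g$ be an upper gradient of $u$, with $u,g\in L^1(U)$. Denote by $u_m$ and $g_m$ their averages over $Y_m$, which are functions on $\Omega$. Then
\begin{equation}\label{slice}
u_m\in W^{1,1}(\operatorname{int}\Omega)\qquad\text{and}\qquad|\nabla u_m|_\infty:=\max_{0\le n<m}|\partial_nu_m|\le g_m\quad\text{a.e.}
\end{equation}
Indeed, on almost every segment in the $n$th coordinate direction, $u$ is absolutely continuous with derivative bounded by $g$. By Fubini's theorem, $|\int u_m\partial_n\varphi\,dx|\le\int g_m|\varphi|\,dx$ for all test functions $\varphi$, which gives \eqref{slice}.

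\begin{lemma}\label{lem-PI}
For every ball $B=B(y,r)$ in $X$, every $u$ integrable on $B$ and every upper gradient $g$ of $u$,
\[
\int_B|u-u_B|\,d\mu\le12r\int_Bg\,d\mu .
\]
\end{lemma}
\begin{proof}
Let $\Omega\subset\R^m$ be open and convex with $\ell^1$-diameter at most $D$. Then
\begin{equation}\label{convex}
\int_\Omega|w-w_\Omega|\,dx\le6D\int_\Omega|\nabla w|_\infty\,dx\qquad\text{for }w\in W^{1,1}(\Omega).
\end{equation}
Dimension-free bounds of this kind are classical, see \cite{DF91,Bo99}; here is a proof. By density we may assume that $w$ is smooth on $\R^m$, and also that $0$ is a median of $w$ on $\Omega$. Let $v$ be $w_+$ or $(-w)_+$, restricted to $\Omega$. For $0<t<1$ put
\[
v_t(x)=\sup\{v(z):z\in\Omega,\ |x-z|_1\le tD\},\qquad x\in\Omega .
\]
If $s>0$ and $A=\{v>s\}$ is nonempty, then $|A|\le|\Omega|/2$ and $\{v_t>s\}\supset(1-t)A+t\Omega$. The Brunn--Minkowski inequality gives $|\{v_t>s\}|\ge|A|^{1-t}|\Omega|^t\ge2^t|A|$. Hence $\int_\Omega v_t\ge2^t\int_\Omega v$. On the other hand, $v_t\le v+tD|\nabla w|_\infty+O(t^2)$ uniformly. Letting $t\to0$ yields $\log2\int_\Omega v\le D\int_\Omega|\nabla w|_\infty$. Since $\int_\Omega|w-w_\Omega|\le2\int_\Omega|w|$ and $4/\log2<6$, we obtain \eqref{convex}.

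We may assume that $g\in L^1(B)$. For $N$ with $\Sigma_N<r$, put
\[
U_N=\Bigl\{x\in X:\sum_{n<N}|x_n-y_n|<r-\Sigma_N\Bigr\}.
\]
These sets increase to $B$. For $m\ge N$ we have $U_N=\Omega\times Y_m$, with $\Omega$ convex of $\ell^1$-diameter at most $2r$. By \eqref{slice} and \eqref{convex},
\[
\int_{U_N}|u_m-u_{U_N}|\,d\mu\le12r\int_{U_N}g\,d\mu .
\]
By martingale convergence, $u_m\to u$ in $L^1(U_N)$. Let first $m$ and then $N$ tend to infinity.
\end{proof}

By a \emph{box} we mean a set $Q=\prod_{n\ge0}Q_n\subset X$, where each $Q_n$ is a compact interval of length $\tau_n>0$, and $Q_n=[0,\sigma_n]$ for all large $n$.

\begin{lemma}\label{lem-box}
Let $Q$ be a box and let $M\ge1$. Let $u\ge0$ be Lipschitz on $X$ with upper gradient $g$, and suppose that $\mu(Q\cap\{u>0\})\le e^{-M}\mu(Q)$. Then, with an absolute constant $C_0$,
\[
\sqrt M\int_Qu\,d\mu\le C_0\Bigl(\sum_{n\ge0}\tau_n^2\Bigr)^{1/2}\int_Qg\,d\mu .
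\]
\end{lemma}
\begin{proof}
By the Gaussian isoperimetric inequality \cite{Bor75,ST74}, a set in $\R^m$ of standard Gaussian measure $p\le1/2$ has Gaussian perimeter at least $C_0^{-1}p\sqrt{\log(1/p)}$, where $C_0$ is absolute. Applying the normal distribution function to each coordinate gives a $1$-Lipschitz map that carries the Gaussian measure to Lebesgue measure on $[0,1]^m$. So the coarea formula gives
\begin{equation}\label{cube}
\sqrt M\int_{[0,1]^m}v\,dx\le C_0\int_{[0,1]^m}|\nabla v|_2\,dx
\end{equation}
for all Lipschitz $v\ge0$ with $|\{v>0\}|\le e^{-M}$.

We may assume that $g\in L^1(Q)$. For large $m$ write $Q=\Omega\times Y_m$. Since $|u_m-u|\le\Lip(u)\Sigma_m$, the functions $v_m=(u_m-\Lip(u)\Sigma_m)_+$ satisfy $0\le v_m\le u$ and converge uniformly to $u$. By \eqref{slice}, $|\partial_nv_m|\le g_m$. Rescale $\Omega$ to $[0,1]^m$, which multiplies $\partial_nv_m$ by $\tau_n$. Then apply \eqref{cube} and let $m\to+\infty$.
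\end{proof}

\begin{lemma}\label{lem-Sob}
The space $X$ supports a global $\Psi$-Sobolev inequality.
\end{lemma}
\begin{proof}
Let $B=B(y,r)$ and $u$ be as in \eqref{S}, and let $g$ be an upper gradient of $u$. As $X$ is proper, $u$ is Lipschitz. Put $E=\{u>0\}$, and define $s$ and $t$ by $\mu(E)=e^{-s}=e^{-t}\mu(B)$. Then $0\le t\le s+\log(2r)$. We must show that
\begin{equation}\label{goal}
\Psi(t)\int_Xu\,d\mu\lesssim r\int_Xg\,d\mu .
\end{equation}
Put $A=1+2\log(2Ke^b)$.

\emph{Step 1: if $M\ge1$ is an integer and $s\ge AM$, then $\int_Xu\,d\mu\lesssim\sigma_M\int_Xg\,d\mu$.}
Cut $\R$ into intervals of length $\sigma_M$. For $1\le n\le M$, cut $[0,\sigma_n]$ into $\lceil\sigma_n/\sigma_M\rceil\le2K(M/n)^b$ equal parts. This divides $X$ into boxes $Q$ that overlap in null sets. By \eqref{sigma}, $\sigma_M\ge(2KM^b)^{-1}\ge(2Ke^b)^{-M}$. Hence
\[
\mu(Q)\ge\sigma_M(2K)^{-M}\Bigl(\frac{M!}{M^M}\Bigr)^b\ge(2Ke^b)^{-2M}=e^{M-AM}\ge e^M\mu(E).
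\]
Again by \eqref{sigma},
\[
\sum_{n\ge0}\tau_n^2\le(M+1)\sigma_M^2+\sum_{n>M}\frac{M^2\sigma_M^2}{n^2}\le3M\sigma_M^2 .
\]
Apply Lemma \ref{lem-box} to each box and sum.

\emph{Step 2: if $m\ge1$ is an integer and $r\le\Sigma_m/16$, then $\mu(B)\le e^{-m/8}$.}
For $n\ge m$ we have $|x_n-y_n|\le\sigma_m$, and the mean of $|x_n-y_n|$ over $x_n\in[0,\sigma_n]$ is at least $\sigma_n/4$. Since $e^{-z}\le1-z/2$ on $[0,1]$, the mean of $e^{-|x_n-y_n|/\sigma_m}$ is at most $e^{-\sigma_n/(8\sigma_m)}$. By Chebyshev's inequality and independence,
\[
\mu(B)\le2r\,e^{r/\sigma_m}e^{-\Sigma_m/(8\sigma_m)}\le e^{-\Sigma_m/(16\sigma_m)}=e^{-\Psi(m)/16}\le e^{-m/8}.
\]

\emph{Step 3: the case $s\ge A$.}
Let $M=\lfloor s/A\rfloor$ and $m=\lfloor8s\rfloor+1$, so that $M\le s\le m\le18AM$. Since $\mu(B)\ge e^{-s}>e^{-m/8}$, Step 2 and \eqref{sigma} give $r>\Sigma_m/16\gtrsim\Sigma_M$. Also $\Sigma_M\le1$, and $\Psi(s)\lesssim\Psi(M)$ by \eqref{Psi}. As $\sigma_M=\Sigma_M/\Psi(M)$, Step 1 yields
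\[
\Psi(s)\int_Xu\,d\mu\lesssim\min\{r,1\}\int_Xg\,d\mu .
\]
If $r\le1/2$, then $t\le s$. If $r>1/2$, then \eqref{Psi} gives $\Psi(t)\le K(1+\log(2r))^{b-1}\Psi(s)\lesssim r\Psi(s)$. In both cases \eqref{goal} follows.

\emph{Step 4: the case $s<A$.}
Divide $X$ into boxes $I\times Y$ with $|I|=e\mu(E)$. For them, $(\sum_n\tau_n^2)^{1/2}\le e\mu(E)+1\le(e+e^A)\mu(E)$. Lemma \ref{lem-box} with $M=1$ gives $\int_Xu\,d\mu\lesssim\mu(E)\int_Xg\,d\mu$. By \eqref{Psi}, $\Psi(t)\mu(E)\lesssim e^t\mu(E)=\mu(B)\le2r$. This proves \eqref{goal}.
\end{proof}

\subsection{The function}\

Averages over balls of $X$ are hard to compute, but averages against $e^{-d(x,\cdot)/\sigma}$ factor over the coordinates, and they are mixtures of averages over balls. The same device is used for Gaussian measures in \cite[Lemma 6.4]{LDT26}. For $y\in Y$ and $N\ge1$, let $\nu_{y,N}$ be the probability measure on $Y$ whose density with respect to $\nu$ is proportional to $e^{-d(y,\cdot)/\sigma_N}$. It is a product measure.

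We use Hoeffding's inequality \cite{Ho63}: the mean of $N$ independent random variables, each with values in an interval of length $1$, exceeds its expectation by at least $z>0$ with probability at most $e^{-2Nz^2}$. The same bound holds for deviations downwards.

\begin{lemma}\label{lem-F}
There are $c>0$ and functions $F_N:Y\to[0,1]$, $N\ge1$, such that
\begin{enumerate}
\item $\Lip(F_N)\lesssim N^b$ and $\nu(\{F_N>0\})\le4e^{-cN}$;
\item for every $y\in Y$ and every $N$, either $F_N=1$ in a neighborhood of $y$, or $\nu_{y,N}(\{F_N<1\})\le e^{-cN}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<\beta\le1$ and $\eta\in[0,1]$ put
\[
Z_\beta(\eta)=\int_0^1e^{-\beta|\xi-\eta|}\,d\xi,\qquad H_\beta(\eta)=\frac1{Z_\beta(\eta)}\int_0^1e^{-\beta|\xi-\eta|}Z_\beta(\xi)\,d\xi .
\]
Both functions have values in $[e^{-1},1]$ and are Lipschitz with an absolute constant. Symmetrizing in $\xi$ and $\eta$, we find
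\[
\int_0^1(H_\beta-Z_\beta)\,d\eta=\int_0^1\!\!\int_0^1e^{-\beta|\xi-\eta|}\,\frac{(Z_\beta(\xi)-Z_\beta(\eta))^2}{2Z_\beta(\xi)Z_\beta(\eta)}\,d\xi\,d\eta .
\]
This is continuous in $\beta$, and it is positive because $Z_\beta(0)<Z_\beta(1/2)$. So it is at least $3\kappa$ for some $\kappa>0$ and all $\beta\in[2^{-b}/K,1]$.

Fix $N$. By \eqref{sigma}, this interval contains $\beta_n:=\sigma_n/\sigma_N$ for $N<n\le2N$. For $x\in Y$ define
\begin{align*}
S(x)&=\frac1N\sum_{n=N+1}^{2N}\Bigl(Z_{\beta_n}(x_n/\sigma_n)-\int_0^1Z_{\beta_n}\,d\eta\Bigr),\\
T(x)&=\frac1N\sum_{n=N+1}^{2N}\Bigl(H_{\beta_n}(x_n/\sigma_n)-\int_0^1H_{\beta_n}\,d\eta\Bigr),\\
F_N(x)&=\min\Bigl\{1,\Bigl(\frac{2(|S(x)|+|T(x)|)}\kappa-1\Bigr)_+\Bigr\}.
\end{align*}
Then $\Lip(F_N)\lesssim1/\sigma_{2N}\lesssim N^b$. Both $S$ and $T$ have $\nu$-mean zero, and $F_N>0$ requires $|S|>\kappa/4$ or $|T|>\kappa/4$. Hoeffding's inequality gives (1) with $c=\kappa^2/8$.

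Note that $F_N=1$ wherever $|S|+|T|\ge\kappa$. So if $|T(y)|>\kappa$, then $F_N=1$ near $y$. Suppose that $|T(y)|\le\kappa$. Under $\nu_{y,N}$ the variables $x_n/\sigma_n$ are independent, with densities $e^{-\beta_n|\xi-\eta_n|}/Z_{\beta_n}(\eta_n)$, where $\eta_n=y_n/\sigma_n$. Thus $Z_{\beta_n}(x_n/\sigma_n)$ has expectation $H_{\beta_n}(\eta_n)$, and
\[
\int_YS\,d\nu_{y,N}\ge T(y)+3\kappa\ge2\kappa .
\]
By Hoeffding's inequality, $\nu_{y,N}(\{F_N<1\})\le\nu_{y,N}(\{S<\kappa\})\le e^{-2N\kappa^2}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Claims (1) and (2) are Lemmas \ref{lem-PI} and \ref{lem-Sob} and \eqref{AMpos}. For $k\in\Z$, $N\ge64+|k|$ and $(t,y)\in\R\times Y$, put
\[
f_{k,N}(t,y)=\min\{1,(2-\sqrt N\,|t-k|)_+\}\,F_N(y),
\]
and define
\[
f_k=\sup_{N\ge64+|k|}f_{k,N},\qquad f=\sum_{k\in\Z}(-1)^kf_k .
\]
Since $f_k(t,y)=0$ for $|t-k|\ge1/4$, we have $|f|\le1$.

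\emph{Proof of (3).} The function $g_{k,N}=\Lip(f_{k,N})\chi_{\{f_{k,N}>0\}}$ is an upper gradient of $f_{k,N}$. By Lemma \ref{lem-F}(1),
\[
\|f_{k,N}\|_{L^p}+\|g_{k,N}\|_{L^p}\lesssim N^be^{-cN/p},
\]
which is summable over $k\in\Z$ and $N\ge64+|k|$. Hence $f$ and its upper gradient $g=\sum_{k,N}g_{k,N}$ belong to $L^p(X)$ for all $1\le p<+\infty$. Keeping only the terms with $N\le i$ gives Lipschitz functions that have the upper gradient $g$ and converge to $f$ in $L^1(X)$ as $i\to+\infty$. So $f\in\BV(X)$.

Near a point outside the null set $\Z\times Y$, only finitely many $f_{k,N}$ are nonzero. Thus $f$ is continuous at such a point, and there $f^*=f^\vee=f^\wedge=f$.

\emph{Proof of (4).} Let $x=(k,y)$ with $k\in\Z$ and $y\in Y$, and let $G=\{f_k=1\}$. We claim that
\begin{equation}\label{density}
\limsup_{r\to0}\frac{\mu(G\cap B(x,r))}{\mu(B(x,r))}=1 .
\end{equation}
If $F_N=1$ near $y$ for some $N\ge64+|k|$, then $G$ is a neighborhood of $x$, and \eqref{density} holds. Otherwise, let $P_N$ be the probability measure on $X$ whose density with respect to $\mu$ is proportional to $e^{-d(x,\cdot)/\sigma_N}$. It is the product of a two-sided exponential law on $\R$ and $\nu_{y,N}$. The set $G$ contains $[k-N^{-1/2},k+N^{-1/2}]\times\{F_N=1\}$, and $\sigma_N\le1/(2N)$. By Lemma \ref{lem-F}(2),
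\begin{equation}\label{PN}
P_N(G)\ge1-e^{-2\sqrt N}-e^{-cN}\to1\qquad\text{as }N\to+\infty .
\end{equation}
On the other hand, Fubini's theorem gives
\[
P_N(G)=\int_0^{+\infty}\frac{\mu(G\cap B(x,r))}{\mu(B(x,r))}\,d\omega_N(r),
\]
where $\omega_N$ is the probability measure
\[
d\omega_N(r)=\frac{e^{-r/\sigma_N}\mu(B(x,r))\,dr}{\sigma_N\int_Xe^{-d(x,\cdot)/\sigma_N}\,d\mu}.
\]
Fix $r_0>0$. The integral in the denominator is at least $e^{-r_0/(2\sigma_N)}\mu(B(x,r_0/2))$, and $\mu(B(x,r))\le2r$. Therefore
\[
\omega_N((r_0,+\infty))\le\frac{2(r_0+\sigma_N)e^{-r_0/(2\sigma_N)}}{\mu(B(x,r_0/2))}\to0\qquad\text{as }N\to+\infty .
\]
So \eqref{PN} implies \eqref{density}.

Near $x$ we have $f=(-1)^kf_k$ with $0\le f_k\le1$. By \eqref{density}, $f^*=f^\vee=1$ on all of $\{k\}\times Y$ when $k$ is even, and $f^\wedge=-1$ on all of $\{k\}\times Y$ when $k$ is odd. All three representatives vanish on $\{k+1/2\}\times Y$.

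Since $Y$ is bounded, the real coordinate of an infinite curve $\gamma$ is continuous and unbounded on every tail. Each tail therefore meets slices of all three kinds. Hence none of $f^*\circ\gamma$, $f^\vee\circ\gamma$, $f^\wedge\circ\gamma$ has a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iff}]
$(1)\Longrightarrow(2)$ is Theorem \ref{thm-limits}.

$(2)\Longrightarrow(3)$ holds because $\Mod(\Ginf)\ge\AM(\Ginf)>0$.

$(3)\Longrightarrow(1)$ follows from Theorem \ref{thm-counter}.
\end{proof}

\section{Examples}

The first two examples describe spaces covered by Theorem \ref{thm-limits} that need not satisfy the hypotheses of \cite[Theorem 1.3]{LN24}.

\begin{example}\label{ex-manifold}
The following spaces support a local $\Psi$-Sobolev inequality with some $\Psi$ satisfying \eqref{Dini}:
\begin{enumerate}
\item every connected Riemannian $n$-manifold with a positive continuous weight for which balls have finite measure;
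\item every open subset of a doubling space with a $1$-Poincar\'e inequality, with the restricted metric and measure.
\end{enumerate}
\end{example}
\begin{proof}
(1) Each point has a $2$-biLipschitz chart on which the weight varies by a factor of at most $2$. Thus the Euclidean inequality
\begin{equation}\label{FK}
\int u\,dx\le C(n)\,|\{u>0\}|^{1/n}\int|\nabla u|\,dx
\end{equation}
for compactly supported Lipschitz $u\ge0$ gives \eqref{S} near that point, with $\Psi(t)=e^{t/n}$ and $C_S$ depending only on $n$.

(2) For a ball at positive distance from the complement of the open set, extend $u$ by zero and use Section \ref{sec-PI}.
\end{proof}

\begin{example}\label{ex-sheets}
Let $X$ consist of two copies of $\R^2$ glued along $\Z^2$, with the length metric and the sum of the two Lebesgue measures. Then $X$ supports a global $\Psi$-Sobolev inequality with $\Psi(t)=e^{t/2}$. The $1$-Poincar\'e inequality fails on every ball centered at a point of $\Z^2$, for all $C$ and $\lambda$.
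\end{example}
\begin{proof}
We have $\mu(B(x,r))\le2\pi r^2$, so adding \eqref{FK} over the two sheets gives \eqref{S}. The curves that meet $\Z^2$ have $1$-modulus zero. Hence the characteristic function of one sheet has upper gradients with arbitrarily small integral. Its mean oscillation on a ball centered in $\Z^2$ is $1/2$.
\end{proof}

Our last example uses the comb of \cite[Example 6.4]{LN24}, which is shown there to support a $1$-Poincar\'e inequality. It is the union of the axis $[0,+\infty)\times\{0\}$ and the teeth $\{k\}\times[-1,1]$, $k\ge1$, with the length metric. The measure is length on the axis and $2^{-k}$ times length on the $k$th tooth. The characteristic function $f$ of the teeth belongs to $\dBV(X)$, as the functions $\min\{1,i|y|\}$ show. It is observed in \cite{LN24} that $f^*\to0$ along the axis. We consider other curves.

\begin{example}\label{ex-comb}
On the comb, the following statements hold.
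\begin{enumerate}
\item There is a family $\Gamma\subset\Ginf$ with $\Mod(\Gamma)>0$ such that no function equal to $f$ almost everywhere has a limit along any curve of $\Gamma$. This applies in particular to $f^*$.
\item For each $k\ge1$, inequality \eqref{S} holds with $\Psi(t)=e^t$ and $C_S=2^{k+2}$ on all balls contained in $B((0,0),k)$.
\end{enumerate}
\end{example}
\begin{proof}
(1) Let $\Gamma$ consist of the curves that follow the axis and, at every $k$, go up the $k$th tooth to some height $s_k\in(0,1)$ and come back. Along such a curve, a representative of $f$ takes both values $0$ and $1$ at arbitrarily late times. Let $0\le\rho\in L^1(X)$ be Borel. It is integrable with respect to length on the axis and on each tooth. So we can choose $s_k$ such that the $k$th excursion contributes at most $2^{-k}$ to $\int_\gamma\rho\,ds$. This gives $\gamma\in\Gamma$ with $\int_\gamma\rho\,ds<+\infty$. Hence $\Mod(\Gamma)>0$.

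(2) On such a ball $B$ of radius $r$, the density of $\mu$ with respect to length is at least $2^{-k}$, and $\mu(B)\le4r$. Let $u$ be as in \eqref{S}. Integrating along an injective path that leaves $B$ gives $\sup u\le2^k\int_Xg_u\,d\mu$. Thus
\[
\frac{\mu(B)}{\mu(\{u>0\})}\int_Xu\,d\mu\le\mu(B)\sup u\le2^{k+2}r\int_Xg_u\,d\mu .\qedhere
\]
\end{proof}

\end{document}
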